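\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Ll}{\mathbb{L}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uT}{\underline{T}}
\newcommand{\uU}{\underline{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tor}{\mathrm{tor}}

\begin{document}
\title{A short proof of finite generation for Galois groups of torsion fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety over a finitely generated extension of a field $\kappa$. We give a short proof of the theorem of Gajda and Petersen on finite generation of the Galois groups attached to the torsion field of $A$. Specialization along curves reduces the theorem to finite extensions of $\kappa$, after which only number fields require work. There a count of monomials and a commutator argument replace the independence theorems and the theory of finite simple groups used previously.
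\end{abstract}

\section{Introduction}
Given an abelian variety $A$ over a field $K$, write $K_\tor(A)$ for the maximal separable extension of $K$ inside the field of definition of the torsion points of $A(\ol K)$. Given a number field $k$, write $k^\dagger$ for the field generated by all finite abelian extensions of $k$ which, for some prime $\ell$, have degree prime to $\ell$ and ramify only above $\ell$. The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[Gajda and Petersen, {\cite[Theorem 1.1]{gp}}]\label{main}
Let $A$ be an abelian variety over a finitely generated extension $K$ of a field $\kappa$. Each of the following profinite groups is topologically finitely generated:
\begin{enumerate}
\item[(a)] $\Gal(\ol\kappa K_\tor(A)/\ol\kappa K)$;
\item[(b)] $\Gal(K_\tor(A)/K)$, provided that $\Gal(\kappa)$ is topologically finitely generated;
\item[(c)] $\Gal(K_\tor(A)/K)$, provided that $\kappa$ is a local field;
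\item[(d)] $\Gal(k^\dagger K_\tor(A)/k^\dagger K)$ for a suitable finite Galois extension $k/\kappa$, provided that $\kappa$ is a number field.
\end{enumerate}
\end{thm}

\begin{rema}
We also recover the sharper form of (d) stated in \cite[Theorem 4.2]{gp}; see Proposition \ref{omega}. The analogues for higher \'etale cohomology in \cite[Section 3]{gp} are not treated here.
\end{rema}

The proof in \cite{gp} starts from the independence theorems \cite[Theorem 7.5]{bgp} and \cite[Theorem 3.1]{sp}. The second of these depends in turn on the reductive envelopes of Wintenberger \cite{win} or Hui \cite{hui}, and on the finiteness theorem of Katz and Lang. To pass from independence to finite generation, \cite{gp} uses the structure theorem of Larsen and Pink \cite{lp}, the generation of simple groups of Lie type by two elements, and Artin's theorem on their orders. We use none of these results. Our arithmetic tools are the three classical theorems recalled in Section \ref{sec:rep}, the Hermite--Minkowski theorem and the finiteness of the Hilbert class field. From group theory we take Jordan's theorem and standard facts on $\GL_n(\Zz_\ell)$ and on connected algebraic groups over $\Ff_\ell$.

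The proof runs as follows. Over a curve, semistable reduction makes the geometric monodromy tame, and hence finitely generated. Induction on the transcendence degree then reduces Theorem \ref{main} to the case $[K:\kappa]<\infty$, where (a), (b) and (c) are almost immediate. For (d), let $\Gamma_\ell$ be the Galois image on the semisimplification of $A[\ell]$ and $\Gamma_\ell^+$ the subgroup generated by its unipotent elements. We show that, after omitting finitely many primes, the image of $\Gal(k^\dagger)$ in $\prod_\ell\Gamma_\ell$ is exactly $\prod_\ell\Gamma_\ell^+$. It is elementary that this product is finitely generated. Both inclusions come from one counting argument (Lemma \ref{envelope}), which treats unipotent elements and inertia above $\ell$ in the same way.

Several ideas are borrowed. Splitting a fundamental group by a rational point, discarding finitely many primes, and the treatment of local fields follow \cite{gp} and \cite{sp}. Tameness is already exploited in \cite{bgp}. The treatment of unramified extensions is Serre's \cite[\S\S4, 8]{serre}. Algebraic envelopes are due to Nori \cite{nori} for groups generated by unipotent elements. Serre \cite{vig} enlarged them by inertia tori (see also \cite{win}, \cite{hui}), and Petersen \cite{sp} used them to obtain the inclusion in $\prod_\ell\Gamma^+_\ell$. Proving Nori's theorem by counting points in a product of bounded length goes back to Hrushovski and Pillay \cite{hp}, and a related use of Sylow normalizers occurs in \cite[Section 4]{bkt}. What we add is the direct proof of Lemma \ref{envelope}, the commutator argument of Proposition \ref{comm}, and the observation that the induction along curves removes the need for any independence theorem over function fields.

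\begin{center}{\bf Notation}\end{center}
We write $\Ll$ for the set of primes and $\pr_\ell$ for the projections of a product indexed by primes. Each factor is regarded as a subgroup of the product. The absolute Galois group $\Gal(K)$ is identified with $\mathrm{Aut}(\ol K/K)$. For profinite groups, generation is meant topologically, and $[G,G]$ is the closed commutator subgroup. Recall that an open subgroup of $G$ is finitely generated if and only if $G$ is.

For $\Gamma\subset\GL_n(\Ff_\ell)$, the subgroup generated by the elements of $\ell$-power order (the unipotent elements) is $\Gamma^+$, and the largest normal $\ell$-subgroup is $O_\ell(\Gamma)$. The condition $O_\ell(\Gamma)=1$ holds if $\Gamma$ acts semisimply on $\Ff_\ell^n$, and it passes to normal subgroups.

\section{Tools from group theory}\label{sec:grp}
In this section $n\ge2$ is fixed, and we put
$$r=n!,\qquad c=(3rn^2)^{n^2},\qquad \ell_0=crn^2+1 .$$

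\begin{rema}\label{crt}
Let $x=(x_\ell)$ be an element of a product $\prod_\ell G_\ell$ of profinite groups, where each $x_\ell$ is a pro-$\ell$ element. By the Chinese remainder theorem, the closed subgroup generated by $x$ contains every $x_\ell$. Hence, if each $G_\ell$ is generated by $m$ pro-$\ell$ elements, then $\prod_\ell G_\ell$ is generated by $m$ elements.
\end{rema}

\begin{lemm}\label{fg}
\begin{enumerate}
\item[(a)] A closed subgroup $N$ of $\prod_{\ell\in\Ll}\GL_n(\Zz_\ell)$ is finitely generated if $\pr_\ell(N)$ is pro-$\ell$ for almost all $\ell$.
\item[(b)] For any $L\subset\Ll$ and any subgroups $\Gamma_\ell\subset\GL_n(\Ff_\ell)$, the group $\prod_{\ell\in L}\Gamma_\ell^+$ is generated by $n^2$ elements.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Passing to an open subgroup, we may assume that every $\pr_\ell(N)$ is pro-$\ell$. Then $N=\prod_\ell\pr_\ell(N)$ by Remark \ref{crt}. Every closed subgroup of the kernel of $\GL_n(\Zz_\ell)\to\GL_n(\Zz/\ell^2)$ is generated by $n^2$ elements \cite[Theorems 3.8, 5.2]{ddms}. The image of $\pr_\ell(N)$ in $\GL_n(\Zz/\ell^2)$ is an $\ell$-group of order at most $\ell^{2n^2}$. So $\pr_\ell(N)$ is generated by $3n^2$ elements, and Remark \ref{crt} applies.

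(b) If a unipotent element $u$ lies outside a subgroup $\Delta$, then the $\langle u\rangle$-orbit of the coset $\Delta$ has at least $\ell$ elements. Thus $|\langle\Delta,u\rangle|\ge\ell|\Delta|$. Since $|\Gamma_\ell^+|\le\ell^{n^2}$, the group $\Gamma_\ell^+$ is generated by $n^2$ unipotent elements, and Remark \ref{crt} applies again.
\end{proof}

We recall Jordan's theorem, in the form given in \cite[Th\'eor\`eme $3'$]{serre}.

\begin{thm}[Jordan]\label{jordan}
There is a constant $J(n)$ such that, for every $\ell$, every quotient of order prime to $\ell$ of a subgroup of $\GL_n(\Ff_\ell)$ has an abelian normal subgroup of index at most $J(n)$.
\end{thm}

\begin{rema}\label{alg}
We shall use the following standard facts about a connected linear algebraic group $\uG$ of dimension $d$ over $\Ff_\ell$.
\begin{enumerate}
\item[(a)] The order formula gives $|\uG(\Ff_\ell)|\le(\ell+1)^d$ (cf.\ \cite[Lemma 3.5]{nori}). If $\uG$ is unipotent, then $|\uG(\Ff_\ell)|=\ell^d$.
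\item[(b)] If $\uG$ is reductive, it has a Borel subgroup $\uT\,\uU$ whose maximal torus $\uT$ and unipotent radical $\uU$ are defined over $\Ff_\ell$. The group $\uU(\Ff_\ell)$ is an $\ell$-Sylow subgroup of $\uG(\Ff_\ell)$, with normalizer $\uT(\Ff_\ell)\uU(\Ff_\ell)$. Over $\ol\Ff_\ell$, multiplication identifies the variety $\uU$ with the product of the positive root groups (cf.\ \cite[Chapters 11, 21, 24]{mt}).
\end{enumerate}
\end{rema}

\begin{defi}
A subgroup of $\GL_n(\Ff_\ell)$ is \emph{polynomial} if it equals $\{M(a):a\in\Ff_\ell^r\setminus\{0\}\}$ for some matrix $M$ whose entries are polynomials of degree at most $r$ in $\Ff_\ell[x_1,\dots,x_r]$. We call $M$ a \emph{parametrization} of the subgroup.
\end{defi}

If $\ell>n$ and $u$ is unipotent, then $\langle u\rangle$ is polynomial, with parametrization $\sum_{i<n}\binom{x_1}{i}(u-1)^i$. Inertia groups will supply further examples (Lemma \ref{inertia}).

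\begin{lemm}\label{envelope}
Let $N\subset\GL_n(\Ff_\ell)$ be generated by polynomial subgroups. Then $N$ is a subgroup of index at most $c$ of $\uG(\Ff_\ell)$, for some connected algebraic subgroup $\uG$ of $\GL_n$ over $\Ff_\ell$.
\end{lemm}

\begin{proof}
Choose a parametrization of each generating subgroup. For a sequence $w=(M_1,\dots,M_s)$ of these, with repetitions allowed, form the product $M_w=M_1\cdots M_s$, using a separate set of $r$ variables in each factor. Let $X_w\subset\GL_n(\ol\Ff_\ell)$ be the Zariski closure of the set of invertible values of $M_w$ on $\ol\Ff_\ell^{\,rs}$. It is irreducible, is defined over $\Ff_\ell$ and contains $1$. Moreover $X_wX_{w'}\subset X_{ww'}$.

Appending a term to $w$ therefore either leaves $X_w$ unchanged or increases its dimension. Choose $w$ such that $\uG=X_w$ has the largest possible dimension $d\le n^2$. Then $\uG X_{w'}\subset\uG$ for all $w'$. Hence $\uG$ is closed under multiplication and contains $N$. For $g\in\uG$ the inclusion $g\uG\subset\uG$ is an equality for reasons of dimension, so $\uG$ is a group.

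We may assume $d>0$. Among the entries of $M_w$ there are $d$ algebraically independent polynomials $f_1,\dots,f_d$, and they have degree at most $r$ in each variable. The monomials
$$f_1^{e_1}\cdots f_d^{e_d},\qquad 0\le e_i<\frac{\ell-1}{rd},$$
are linearly independent and have degree less than $\ell-1$ in each variable. So they remain linearly independent as functions on $(\Ff_\ell^\times)^{rs}$. All these functions factor through the map $M_w:(\Ff_\ell^\times)^{rs}\to N$, whence
$$|N|\ge\Bigl(\frac{\ell-1}{rd}\Bigr)^d .$$
By Remark \ref{alg}(a), the index of $N$ in $\uG(\Ff_\ell)$ is at most $(3rd)^d\le c$.
\end{proof}

\begin{lemm}\label{structure}
Let $\ell>\ell_0$. Let $N\subset\GL_n(\Ff_\ell)$ be generated by polynomial subgroups, and assume $O_\ell(N)=1$.
\begin{enumerate}
\item[(a)] The group $N/N^+$ is abelian.
\item[(b)] There are an $\ell$-Sylow subgroup $P$ of $N$ and an element $t\in N$ normalizing $P$ such that $t^r$ commutes with no element of $P\setminus\{1\}$.
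\end{enumerate}
\end{lemm}

\begin{proof}
Take $\uG$ from Lemma \ref{envelope}. As $N$ has fewer than $\ell$ cosets in $\uG(\Ff_\ell)$, every unipotent element fixes each of them. Thus $\uG(\Ff_\ell)^+=N^+$. The rational points of the unipotent radical of $\uG$ then lie in $O_\ell(N)=1$, so $\uG$ is reductive by Remark \ref{alg}(a). Choose $\uT$ and $\uU$ as in Remark \ref{alg}(b), and put $P=\uU(\Ff_\ell)$. The Frattini argument gives $\uG(\Ff_\ell)=N^+\,\uT(\Ff_\ell)$, which proves (a).

Let $\lambda:\mathbb G_m\to\uT$ be the sum of the positive coroots. It is Galois invariant, hence defined over $\Ff_\ell$. For a positive root $\alpha$ the integer $\langle\alpha,\lambda\rangle$ is twice the height of $\alpha$. It is thus positive and at most the number of roots, which is at most $n^2$. Let $a$ generate $\Ff_\ell^\times$. By the bound on the index, $t=\lambda(a)^j$ lies in $N$ for some $1\le j\le c$. Now $t^r$ acts on the root group of $\alpha$ by the scalar $a^{jr\langle\alpha,\lambda\rangle}$. This is not $1$, since $0<jr\langle\alpha,\lambda\rangle<\ell-1$. Hence $t^r$ fixes no point of $\uU$ other than $1$.
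\end{proof}

The behaviour in Lemma \ref{structure}(b) cannot occur for a nontrivial $\ell$-subgroup of $\GL_n(\Ff_q)$, where $q$ is a prime different from $\ell$. This lets us separate the primes.

\begin{prop}\label{comm}
Let $L$ be a set of primes larger than $\ell_0$, and let $G$ be a closed subgroup of $\prod_{\ell\in L}\GL_n(\Ff_\ell)$. Assume that the groups $\Gamma_\ell=\pr_\ell(G)$ satisfy $O_\ell(\Gamma_\ell)=1$. Then $\prod_{\ell\in L}\Gamma_\ell^+\subset[G,G]$.
\end{prop}

\begin{proof}
Fix $\ell\in L$, and take $P$ and $t$ from Lemma \ref{structure}(b) for $N=\Gamma_\ell^+$. Let $\tilde P$ be an $\ell$-Sylow subgroup of the preimage of $P$ in $G$. It maps onto $P$. By the Frattini argument, $t$ has a lift $\tilde t\in G$ which normalizes $\tilde P$.

Let $q\in L\setminus\{\ell\}$. The $\ell$-group $\pr_q(\tilde P)$ acts semisimply on $\ol\Ff_q^{\,n}$. Its irreducible constituents have $\ell$-power dimension, hence dimension $1$, because $\ell>n$. The element $\pr_q(\tilde t)$ permutes the isotypic components, of which there are at most $n$. As $r=n!$, its $r$-th power preserves each component, and so commutes with $\pr_q(\tilde P)$.

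Consequently, for $\tilde x\in\tilde P$, the commutator $\tilde t^{\,r}\tilde x\,\tilde t^{-r}\tilde x^{-1}$ has trivial components away from $\ell$. So $[G,G]$ contains the elements $t^rxt^{-r}x^{-1}$ of the $\ell$-th factor, for all $x\in P$. If $x$ and $y$ give the same element, then $t^r$ commutes with $y^{-1}x$, and therefore $x=y$. These elements thus exhaust $P$. Being normal in $G$, the group $[G,G]$ contains all $\Gamma_\ell$-conjugates of $P$, and hence $\Gamma_\ell^+$. Being closed, it contains the product of the $\Gamma_\ell^+$.
\end{proof}

\section{Representations attached to abelian varieties}\label{sec:rep}
Let $A$ be a nonzero abelian variety over a field $K$. We put $n=2\dim A$ and keep the constants of Section \ref{sec:grp}. For an extension $E/K$, let $G_A(E)$ be the image of $\Gal(E)$ acting on the product of the Tate modules $T_\ell(A)=\varprojlim A[\ell^j](\ol K)$, $\ell\in\Ll$. Then
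$$G_A(E)\cong\Gal(EK_\tor(A)/E).$$
Each $T_\ell(A)$ is free of rank at most $n$, so we regard $G_A(E)$ as a closed subgroup of $\prod_\ell\GL_n(\Zz_\ell)$. A finite extension of $E$ replaces $G_A(E)$ by an open subgroup, and so does not affect finite generation. We recall three classical results.

\begin{thm}[Grothendieck, Raynaud; {\cite[IX, 3.5 and 4.7]{sga7}}]\label{sst}
Assume $A[15](\ol K)\subset A(K)$, and let $v$ be a discrete valuation of $K$ with perfect residue field. For every $\ell$ different from the residue characteristic, an inertia group at $v$ acts unipotently on $T_\ell(A)$. In particular it acts through a pro-$\ell$ group, and wild inertia acts trivially.
\end{thm}

\begin{thm}[Grothendieck; {\cite[XIII, 2.12]{sga1}}]\label{tame}
The tame fundamental group of a smooth connected curve over an algebraically closed field is finitely generated.
\end{thm}

\begin{thm}[Raynaud; {\cite[Corollaire 3.4.4]{ray}}]\label{raynaud}
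Let $K$ be a number field. Let $v\mid\ell$ be a place of good reduction of $A$ which is unramified over $\Qq$, and let $I$ be an inertia group at $v$. Every simple subquotient of the $I$-module $A[\ell]$, of dimension $h$ say, is a line over $\Ff_{\ell^h}$ on which $I$ acts by a (possibly empty) product of distinct fundamental characters of level $h$.
\end{thm}

Here the fundamental characters of level $h$ are the powers $\theta_h^{\ell^i}$, $0\le i<h$, of the surjection $\theta_h:I\to\Ff_{\ell^h}^\times$ given by the action on an $(\ell^h-1)$-th root of $\ell$.

\begin{lemm}\label{inertia}
In the situation of Theorem \ref{raynaud}, assume $\ell>n$. Let $\rho_\ell:\Gal(K)\to\GL_n(\Ff_\ell)$ be the semisimplification of $A[\ell]$. Then $\rho_\ell(I)$ is generated by polynomial subgroups.
\end{lemm}

\begin{proof}
Put $\Ff=\Ff_{\ell^r}$. Every $h\le n$ divides $r$, and $\theta_h=\theta_r^{1+\ell^h+\dots+\ell^{r-h}}$. By Theorem \ref{raynaud} there are thus subsets $S_1,\dots,S_n$ of $\{0,\dots,r-1\}$ such that, for every $\sigma\in I$, the eigenvalues of $\rho_\ell(\sigma)$ are the $\chi_j(\theta_r(\sigma))$, where
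$$\chi_j(z)=\prod_{i\in S_j}z^{\ell^i}.$$
In particular $\rho_\ell(\ker\theta_r)$ consists of unipotent elements. Choose $\sigma$ such that $\theta_r(\sigma)$ generates $\Ff^\times$, and let $\tau$ be the semisimple part of $\rho_\ell(\sigma)$, which is a power of $\rho_\ell(\sigma)$. Then $\rho_\ell(I)$ is generated by $\tau$ and unipotent elements. It remains to see that $\langle\tau\rangle$ is polynomial.

Diagonalizing $\tau$, we find $Q\in\GL_n(\Ff)$ with
$$\langle\tau\rangle=\{Q\,\mathrm{diag}(\chi_1(z),\dots,\chi_n(z))\,Q^{-1}:z\in\Ff^\times\}.$$
Each map $z\mapsto z^{\ell^i}$ is $\Ff_\ell$-linear. So the entries of this matrix are polynomials of degree at most $r$, with coefficients in $\Ff$, in the $r$ coordinates of $z$ with respect to an $\Ff_\ell$-basis of $\Ff$. Apply an $\Ff_\ell$-linear retraction $\Ff\to\Ff_\ell$ to all coefficients. This does not change the values on $\Ff_\ell^r\setminus\{0\}$, which already lie in $\Ff_\ell$, and it yields a parametrization.
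\end{proof}

\begin{prop}\label{special}
Let $K$ be finitely generated over a field $\kappa$. There are a finite extension $\kappa'/\kappa$ and an abelian variety $B/\kappa'$ with the following property: if $E/\kappa'$ is algebraic and $G_B(E)$ is finitely generated, then so is $G_A(EK)$.
\end{prop}

\begin{proof}
All fields are taken inside $\ol K$. We use induction on the transcendence degree of $K/\kappa$. If it is $0$, take $\kappa'=K$ and $B=A$.

Suppose it is $1$. After a finite extension of $K$ we have $A[15](\ol K)\subset A(K)$. The field $\ol\kappa K$ is the function field of a smooth curve over $\ol\kappa$. Hence, for some finite extension $\kappa'/\kappa$, the field $\kappa'K$ is the function field of a smooth geometrically connected curve $C/\kappa'$. Shrinking $C$ and enlarging $\kappa'$, we may assume that $A$ extends to an abelian scheme over $C$ and that there is a point $s\in C(\kappa')$. Let $B$ be the fibre at $s$.

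Let $G^*$ be the projection of $G_A(EK)$ to the factors with $\ell\ne\mathrm{char}(\kappa)$. It is a quotient of
$$\pi_1(C_E)=\pi_1(C_{\ol\kappa})\cdot s_*\Gal(E).$$
By Theorem \ref{sst}, the map $\pi_1(C_{\ol\kappa})\to G^*$ factors through the tame fundamental group, so its image is finitely generated by Theorem \ref{tame}. The image of $s_*\Gal(E)$ is a quotient of $G_B(E)$. Thus $G^*$ is finitely generated if $G_B(E)$ is. The kernel of $G_A(EK)\to G^*$ is finitely generated by Lemma \ref{fg}(a), and this settles the case of a curve.

In general, choose an intermediate field $F$ of $K/\kappa$ over which $K$ has transcendence degree $1$. The previous case provides a finite extension $F'/F$ and an abelian variety $A'/F'$. The induction hypothesis for $A'$ and $F'/\kappa$ provides $\kappa'$ and $B$. Finite generation now passes from $G_B(E)$ to $G_{A'}(EF')$, then to $G_A(EF'K)$, and finally to $G_A(EK)$.
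\end{proof}

\section{Application to torsion fields}

\begin{thm}\label{nf}
Let $B$ be an abelian variety over a number field $F$. There is a finite extension $k_0/F$ such that $G_B(k^\dagger)$ is finitely generated for every finite Galois extension $k/F$ containing $k_0$.
\end{thm}

\begin{proof}
We may assume that $n=2\dim B>0$ and, after enlarging $F$, that $F$ is totally imaginary and $B[15](\ol F)\subset B(F)$. Let $L$ be the set of primes $\ell>\ell_0$ which are unramified in $F$ and above which $B$ has good reduction. For $\ell\in L$, let $\rho_\ell:\Gal(F)\to\GL_n(\Ff_\ell)$ be the semisimplification of $B[\ell]$, and let $\Gamma_\ell$ be its image. Then $O_\ell(\Gamma_\ell)=1$. By Theorem \ref{sst}, the inertia groups at places not above $\ell$ map into $\Gamma_\ell^+$.

Let $N_\ell$ be the normal subgroup of $\Gamma_\ell$ generated by $\Gamma_\ell^+$ and the images of all inertia groups above $\ell$. By Lemma \ref{inertia} it is generated by polynomial subgroups. So $N_\ell/\Gamma_\ell^+=N_\ell/N_\ell^+$ is abelian by Lemma \ref{structure}(a).

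The extension of $F$ with group $\Gamma_\ell/N_\ell$ is everywhere unramified. By Theorem \ref{jordan} it is abelian over a subextension of degree at most $J(n)$. By Hermite--Minkowski, the compositum of all unramified extensions of $F$ of degree at most $J(n)$ is a number field. Let $k_0$ be its Hilbert class field. Then $\rho_\ell(\Gal(k_0))\subset N_\ell$ for all $\ell\in L$.

Now let $k\supset k_0$ be finite and Galois over $F$, and remove from $L$ the primes dividing $[k:F]$. Let $G$ and $H$ be the images of $\Gal(k)$ and $\Gal(k^\dagger)$ in $\prod_{\ell\in L}\Gamma_\ell$. We claim that
$$\prod_{\ell\in L}\Gamma_\ell^+\ \subset\ [G,G]\ \subset\ H\ \subset\ \prod_{\ell\in L}\Gamma_\ell^+ .$$
The group $\pr_\ell(G)$ is normal of index prime to $\ell$ in $\Gamma_\ell$. Hence $\pr_\ell(G)^+=\Gamma_\ell^+$ and $O_\ell(\pr_\ell(G))=1$, and Proposition \ref{comm} gives the first inclusion. The second holds because $k^\dagger/k$ is abelian. For the third, note that $\Gal(k)\to N_\ell/\Gamma_\ell^+$ cuts out an abelian extension of $k$ which has degree prime to $\ell$ and is unramified outside $\ell$. This extension lies in $k^\dagger$.

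Thus $H=\prod_{\ell\in L}\Gamma_\ell^+$, which is finitely generated by Lemma \ref{fg}(b). The kernel of $G_B(k^\dagger)\to H$ acts trivially on the semisimplification of $B[\ell]$ for every $\ell\in L$, so its projections at these primes are pro-$\ell$. It is finitely generated by Lemma \ref{fg}(a), and therefore so is $G_B(k^\dagger)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $A\ne0$. Take $B/\kappa'$ from Proposition \ref{special}. In each case it suffices to check that $G_B(E)$ is finitely generated for a suitable $E$.

(a) Take $E=\ol\kappa$. Then $G_B(E)$ is trivial.

(b) Take $E=\kappa'$. Then $G_B(E)$ is a quotient of an open subgroup of $\Gal(\kappa)$, and $EK/K$ is finite.

(c) The archimedean case is covered by (b). Otherwise take a finite extension $E/\kappa'$ with $B[15](\ol\kappa)\subset B(E)$. By Theorem \ref{sst} and Lemma \ref{fg}(a), the image of wild inertia in $G_B(E)$ is finitely generated. The quotient of $\Gal(E)$ by wild inertia is generated by two elements, namely a Frobenius element and a generator of tame inertia.

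(d) Apply Theorem \ref{nf} to $B/\kappa'$, let $k$ be the Galois closure of $k_0$ over $\kappa$, and take $E=k^\dagger$.
\end{proof}

We close with a complement. Applied to $E=k^\dagger K$, it gives \cite[Theorem 4.2(d)]{gp}. A Jordan--H\"older factor of a profinite group means here a finite simple quotient of a closed normal subgroup.

\begin{prop}\label{omega}
Let $A$ be an abelian variety over a field $E$ such that $G_A(E)$ is finitely generated, and let $\Omega/E$ be Galois. Assume that, for almost all $\ell$, no Jordan--H\"older factor of $\Gal(\Omega/E)$ is a simple group of Lie type in characteristic $\ell$. Then $G_A(\Omega)$ is finitely generated.
\end{prop}

\begin{proof}
Assume $A\neq 0$. Let $L$ consist of the primes $\ell>\ell_0$, $\ell\ne\mathrm{char}(E)$, for which the hypothesis holds. The semisimplifications of the $A[\ell]$ give a map $\Gal(E)\to\prod_{\ell\in L}\GL_n(\Ff_\ell)$. Let $G$ be its image, let $H$ be the image of $\Gal(\Omega)$, and put $\Gamma_\ell=\pr_\ell(G)$. By Proposition \ref{comm}, $G$ contains $D=\prod_{\ell\in L}\Gamma_\ell^+$.

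The proof of Lemma \ref{structure} shows that $\Gamma_\ell^+=\uG(\Ff_\ell)^+$ with $\uG$ connected reductive. As $\ell\ge5$, every simple quotient of such a group is of Lie type in characteristic $\ell$ (cf.\ \cite[Chapter 24]{mt}). Hence the normal subgroup $\Gamma_\ell^+$ of $G$ has trivial image in $G/H$, and so $D\subset H$.

The finitely generated group $G/D\subset\prod_\ell\Gamma_\ell/\Gamma_\ell^+$ has only finitely many open subgroups of index at most $J(n)$. Their intersection is open, and it is abelian by Theorem \ref{jordan}. So every closed subgroup of $G/D$, in particular $H/D$, is finitely generated. Lemma \ref{fg}(b) now shows that $H$ is finitely generated, and Lemma \ref{fg}(a) gives the same for $G_A(\Omega)$.
\end{proof}

\end{document}
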